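\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=6em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\uH}{\underline{\mathbb{H}}}
\newcommand{\hH}{\widehat{\mathbb{H}}}
\newcommand{\hK}{\widehat{\mathbb{K}}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
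\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Knizhnik--Zamolodchikov functor for degenerate double affine Hecke algebras: comparison and higher extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we prove W.~Liu's conjecture that the algebraic Knizhnik--Zamolodchikov functor for a degenerate double affine Hecke algebra is isomorphic to the monodromy functor of Varagnolo--Vasserot. The isomorphism is explicit, and it holds for every root datum, all complex parameters and all blocks. We also determine the exact range of degrees in which the functor preserves extensions between projective objects. Degree zero is the double centraliser property.
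\end{abstract}

\section*{Introduction}

\subsection*{Two Knizhnik--Zamolodchikov functors}
A degenerate double affine Hecke algebra (dDAHA) $\bH$ has two large commutative subalgebras: the ring of functions on a torus $T^\vee$ and a polynomial ring $\C[V]$. For $\lambda_0\in V$, let $\cO_{\lambda_0}(\bH)$ consist of the finitely generated $\bH$-modules which are sums of generalised weight spaces for $\C[V]$, with weights in the orbit of $\lambda_0$ under the affine Weyl group. Let $\bK$ be the corresponding affine Hecke algebra, and let $\cO_{\ell_0}(\bK)$ consist of its finite-dimensional modules with generalised central character $\ell_0=\exp(\lambda_0)$.

Each of the two subalgebras gives a Knizhnik--Zamolodchikov (KZ) functor $\cO_{\lambda_0}(\bH)\to\cO_{\ell_0}(\bK)$. Varagnolo and Vasserot~\cite{VV} regard a module as a connection on an open subset of $T^\vee$ and take its monodromy; this is the functor $\bbV$. Liu~\cite{Liu} takes a finite sum of weight spaces lying far in the antidominant chamber and makes $\bK$ act on it algebraically; this is the functor $\bfV$. He proves that both are quotient functors, that they have the same kernel, and that after completion they are fully faithful on projective objects. He conjectures in~\cite[\S5.1]{Liu} that they are isomorphic. Equality of the kernels determines $\bbV$ only up to an autoequivalence of the target, so it does not tell which $\bK$-module a given monodromy representation is.

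\subsection*{Results of the present article}
We allow an arbitrary root datum, arbitrary complex parameters $h$ and an arbitrary complex weight $\lambda_0$. The non-reduced root systems of~\cite{Liu} are included, see Remark~\ref{rema:BC}. The first main result settles the conjecture.

\begin{theointro}[= Theorem~\ref{theo:comp}]\label{theo:A}
There is an isomorphism $\bfV\cong\bbV$ of functors $\cO_{\lambda_0}(\bH)\to\cO_{\ell_0}(\bK)$. It sends a generalised weight vector $m$ to the flat section $\Phi G\cdot m$, where $\Phi$ is the asymptotically free solution of the KZ equations and
\[
G=\prod_{\alpha\in R^+}\frac{\Gamma\bigl(\frac{1+h_{\alpha+1}-\alpha}{2}\bigr)\,\Gamma\bigl(\frac{2+h_\alpha-\alpha}{2}\bigr)}{\Gamma\bigl(\frac{1-\alpha}{2}\bigr)\,\Gamma\bigl(\frac{2-\alpha}{2}\bigr)}.
\]
\end{theointro}

The weights used to define $\bfV$ may be taken anywhere in the explicit set~\eqref{eq:Omega}.

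The second main result gives the optimal form of the double centraliser property. Let $\cC$ and $\cB$ be the completions of $\cO_{\lambda_0}(\bH)$ and $\cO_{\ell_0}(\bK)$. If $\ker\bbV=0$, then $\bbV$ is an equivalence. Otherwise, let $c\ge1$ be the smallest codimension in $T^\vee$ of the support of a non-zero object of $\ker\bbV\subset\cO_{\lambda_0}(\bH)$.

\begin{theointro}[= Theorem~\ref{theo:ext}]\label{theo:B}
Suppose that $\ker\bbV\ne0$.
\begin{enumerate}
\item For $M,P\in\cC$ with $P$ projective, the map $\Ext^i_{\cC}(M,P)\to\Ext^i_{\cB}(\bbV M,\bbV P)$ is bijective for $i\le 2c-2$.
\item There are projective objects $P,P'\in\cC$ with $\Ext^{2c-1}_{\cB}(\bbV P',\bbV P)\neq0$.
\end{enumerate}
\end{theointro}

Every positive integer occurs as $c$, see Example~\ref{exam:cox}. Both theorems concern dDAHAs; we do not treat the more general quiver double Hecke algebras of~\cite{Liu}.

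\subsection*{Related works}
The KZ functor for rational Cherednik algebras was introduced in~\cite{GGOR}. For the groups $G(\ell,1,n)$ and $G(\ell,p,n)$, it was identified with a sum of weight functors by Webster~\cite[Theorem 3.18]{Web} and LePage--Webster~\cite[Theorem 4.29]{LW}. In the trigonometric case, the value of $\bbV$ on suitable induced modules was computed in~\cite[5.1]{VV}.

Our analytic tools are classical. Asymptotic series, reduction to rank one and the appearance of the $c$-function in the monodromy are found in the work of Heckman--Opdam~\cite{HO}, Cherednik~\cite{Ch91,Ch05} and Opdam~\cite{Op}. These works treat the connections attached to modules over the \emph{graded} affine Hecke algebra. The point here is that one normalised solution $\Phi G$ is invariant under the translation intertwiners of $\bH$, turns monodromy into Demazure--Lusztig operators, and induces a bijection for every object of $\cO_{\lambda_0}(\bH)$, however singular its weights are.

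The case $i=0$ of Theorem~\ref{theo:B} is due to Liu. The theorem is analogous to the formula $2(p-1)$ of Fang--Koenig~\cite{FK} for the dominant dimension of Schur algebras. Its proof uses an induction familiar from Bass~\cite{Bass} and the homological theory of idempotents, as in~\cite{APT}.

\subsection*{Organisation}
Part~\ref{partI} proves Theorem~\ref{theo:A}. We fix notation in \S\ref{sec:H}, define the two functors in \S\ref{sec:functors}, study the solution $\Phi G$ in \S\ref{sec:Psi} and compare the functors in \S\ref{sec:comp}.

Part~\ref{partII} proves Theorem~\ref{theo:B}. In \S\ref{sec:dim} we attach two dimensions to a module and use them to bound its extensions with projective modules. We apply these bounds to the kernel of $\bbV$ in \S\ref{sec:ext}.

\part{Comparison of the two functors}\label{partI}

\section{Reminder on degenerate double affine Hecke algebras}\label{sec:H}
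The material of this section is standard, see~\cite{Mac}, \cite[\S2]{VV} and~\cite[\S\S2, 7]{Liu}.

\subsection{Affine roots}
Let $(\Lambda^*,R,\Lambda,R^\vee)$ be a reduced root datum with Weyl group $W$. Put $V=\Lambda\otimes\C$ and $r=\dim V$. Fix positive roots $R^+$, with basis $\Delta_0$ and half-sum $\rho$. The set $S$ of affine roots consists of the functions $a=\alpha+n$ on $V$ with $\alpha\in R$ and $n\in\Z$; we write $\partial a=\alpha$. The root $a$ is positive if $n>0$, or if $n=0$ and $\alpha\in R^+$. Let $\Delta$ be the set of simple affine roots.

The group $\tW=\Lambda\rtimes W$ acts on $V$, and $X^\nu$ denotes the translation by $\nu\in\Lambda$. For $y\in\tW$, put $\Inv(y)=S^+\cap y^{-1}S^-$; its cardinality is the length of $y$. We use two facts about the Bruhat order.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $y'\le y$, then $y'(0)$ lies in the convex hull of $Wy(0)$. Indeed, if $s_ay<y$, then $s_ay(0)$ lies between $y(0)$ and $s_{\partial a}y(0)$.
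\item\label{B2} If $\gamma\in\Lambda$ is antidominant, then $\Inv(X^\gamma)=\{j-\alpha\;;\;\alpha\in R^+,\ 1\le j\le-\alpha(\gamma)\}$. In particular, $X^\gamma$ is the minimal element of $X^\gamma W$.
\end{enumerate}

\subsection{The algebra $\bH$}
Let $h=\{h_a\}_{a\in S}$ be a $\tW$-invariant family of complex numbers. Then $h_{-a}=h_a$, and $h_{\alpha+n}$ depends only on $\alpha$ and the parity of $n$. Put $h'_\alpha=h_{\alpha+1}$. We have $h'_\alpha=h_\alpha$ unless $\alpha\in2\Lambda^*$. The dDAHA is $\bH=\C\tW\otimes\C[V]$, where both factors are subalgebras and
\[
s_af-s_a(f)s_a=h_a\frac{f-s_a(f)}{a},\qquad \pi f=\pi(f)\pi
\]
for $f\in\C[V]$, $a\in\Delta$ and $\pi\in\tW$ of length zero. It contains the graded affine Hecke algebra $\uH=\C W\otimes\C[V]$, and $\bH=\C\Lambda\otimes\uH$.

\begin{rema}\label{rema:BC}
The algebras of~\cite{Liu} are obtained for $R$ irreducible and $\Lambda=\Z R^\vee$. For type $BC_n$, take $R$ of type $C_n$. If $\alpha=2\beta$ is a long root, then our $h_\alpha$ and $h'_\alpha$ are the numbers $2h_\beta$ and $h_{2\beta+1}$ of~\cite{Liu}.
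\end{rema}

The polynomial representation $\bH\otimes_{\C\tW}\C=\C[V]$ embeds $\bH$ into $\C(V)\rtimes\tW$. We write $\bar y$ for the element $y$ of this crossed product, and $t_\nu=\overline{X^\nu}$. Then $\pi=\bar\pi$ and $s_a=h_a/a+\bar s_a(a+h_a)/a$. Hence
\begin{equation}\label{eq:tri}
y\in\bar y\,p_y+\sum_{y'<y}\bar y'\,\C(V),\qquad p_y=\prod_{a\in\Inv(y)}\frac{a+h_a}{a},
\end{equation}
and $\bH\otimes_{\C[V]}\C(V)=\C(V)\rtimes\tW$. Moreover,
\begin{equation}\label{eq:comm}
fy\in y\cdot y^{-1}(f)+\sum_{y'<y}y'\,\C[V]\qquad(f\in\C[V]).
\end{equation}
Multiplying the elements $s_aa-h_a$ along a reduced expression gives the intertwiners
\begin{equation}\label{eq:phi}
\varphi_y=\bar y\prod_{a\in\Inv(y)}(a+h_a)\in\bH,\qquad \varphi_{y^{-1}}\varphi_y=\prod_{a\in\Inv(y)}(h_a^2-a^2).
\end{equation}

For $\nu\in\Lambda$, put $|\nu|=\max_{w\in W}\rho(w\nu)$. Then $\rho(\nu)\ge-|\nu|$, with equality if $\nu$ is antidominant. By~\ref{B1} and~\eqref{eq:comm}, the subspace $\bH^{\le n}=\bigoplus_{|\nu|\le n}X^\nu\uH$ is an $\uH$-bimodule.

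\subsection{The block algebra $\hH$}\label{subsec:block}
Fix $\lambda_0\in V$, and put $\Xi=\tW\lambda_0$ and $\cC_0=\cO_{\lambda_0}(\bH)$. We denote generalised weight spaces by $M_\lambda$. Objects of $\cC_0$ are finitely generated over $\C\Lambda$.

For $\lambda\in\Xi$, let $\cR_\lambda$ be the completion of $\C[V]$ at $\lambda$, with maximal ideal $\fm_\lambda$ and fraction field $\cF_\lambda$. Put
\[
P_\lambda=\bH\otimes_{\C[V]}\cR_\lambda\subset\bigoplus_{y\in\tW}\bar y\,\cF_\lambda .
\]
By~\eqref{eq:comm}, this is a union of $(\C[V],\cR_\lambda)$-bimodules finite over the complete local ring $\cR_\lambda$. So it splits as $\bigoplus_{\mu\in\Xi}\e_\mu P_\lambda$, where the projector $\e_\mu$ retains the terms with $y\lambda=\mu$. The summand $\e_\mu P_\lambda$ is a left $\cR_\mu$-module. It is free over $\cR_\lambda$, with basis $\{\e_\mu y\;;\;y\lambda=\mu\}$. Every $(\C[V],\cR_\lambda)$-sub-bimodule of $P_\lambda$ is stable under the $\e_\mu$ and the $\cR_\mu$.

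The multiplication of the crossed product makes $\hH=\bigoplus_{\lambda,\mu}\e_\mu P_\lambda$ an algebra with orthogonal idempotents $\e_\lambda$, such that $P_\lambda=\hH\e_\lambda$. It acts faithfully on $\bigoplus_\lambda\cR_\lambda$. The invariants of the stabiliser of $\lambda_0$ in $\cR_{\lambda_0}$ form a complete noetherian local ring $(\cZ,\fm_\cZ)$. It acts centrally on $\hH$, and each $\e_\mu\hH\e_\lambda$ is finite over it.

The set
\[
J=\{a\in S\;;\;a(\lambda_0)=\pm h_a\}
\]
is finite. By~\eqref{eq:phi}, the isomorphism class of $P_{y\lambda_0}$ depends only on the signs of the roots $ya$ for $a\in J$; this is the clan decomposition. Thus \emph{the $P_\lambda$ fall into finitely many isomorphism classes}, and $\hH$ is Morita-equivalent to an algebra finite over $\cZ$.

Let $\cC$ be the category of finitely generated $\hH$-modules $M=\bigoplus_\lambda\e_\lambda M$. Its objects of finite length form the category $\cC_0$, and for these $\e_\lambda M=M_\lambda$. The anti-involution $y\mapsto y^{-1}$, $f\mapsto f$ of $\bH$ turns statements on left modules into statements on right modules.

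\section{The functors $\bfV$ and $\bbV$}\label{sec:functors}

\subsection{The affine Hecke algebra}
Let $\exp:V\to T=V/\Lambda$ be the projection. The ring $\C[T]$ is spanned by the functions $Y^\beta=e^{2\pi i\beta}$ for $\beta\in\Lambda^*$. Put
\[
v_\alpha=e^{\pi i(h_\alpha+h'_\alpha)/2},\qquad
q_\alpha(z)=\frac{2\sin\frac{\pi(z-h_\alpha)}2\,\cos\frac{\pi(z-h'_\alpha)}2}{\sin\pi z}.
\]
Then $q_\alpha(\alpha)\in\C(T)$. Indeed, $v_\alpha q_\alpha(\alpha)$ equals
\[
\frac{Y^\alpha-v_\alpha^2}{Y^\alpha-1}\quad\text{if }h_\alpha=h'_\alpha,\qquad
\frac{(Y^{\alpha/2}-e^{\pi ih_\alpha})(Y^{\alpha/2}+e^{\pi ih'_\alpha})}{Y^\alpha-1}\quad\text{if }\alpha\in2\Lambda^*.
\]
Through its faithful polynomial representation~\cite{Lus,Mac}, the affine Hecke algebra $\bK$ is the subalgebra of $\C(T)\rtimes W$ generated by $\C[T]$ and the Demazure--Lusztig operators
\[
T_\alpha=v_\alpha+q_\alpha(\alpha)(\bar s_\alpha-1),\qquad\alpha\in\Delta_0.
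\]
They satisfy $(T_\alpha-v_\alpha)(T_\alpha+v_\alpha^{-1})=0$; the generators used in~\cite{Liu} are the $v_\alpha T_\alpha$. We have $\bK=\bigoplus_{w\in W}T_w\C[T]$ and
\begin{equation}\label{eq:triK}
T_w\in\bar w\prod_{\alpha\in\Inv(w)}q_\alpha(-\alpha)+\sum_{w'<w}\bar w'\,\C(T).
\end{equation}
Let $\hK$ be the completion of $\bK$ at the central character $W\ell_0$, where $\ell_0=\exp(\lambda_0)$. Let $\cB$ be its category of finitely generated modules. The objects of finite length form $\cB_0=\cO_{\ell_0}(\bK)$.

\subsection{The algebraic functor $\bfV$}\label{subsec:alg}
Put
\begin{equation}\label{eq:Omega}
\Omega=\bigl\{\lambda\in V\;;\;\alpha(\lambda)-j\notin\{0,\pm h_{\alpha+j}\}\text{ for all }\alpha\in R^+,\ j\in\Z_{\ge1}\bigr\}.
\end{equation}
This set is stable under antidominant translations in $\Lambda$. It contains every $\lambda$ with $\re\alpha(\lambda)\ll0$ for all $\alpha\in R^+$. Choose a subset $\Sigma\subset\Xi\cap\Omega$ which $\exp$ maps bijectively onto $W\ell_0$, and put $\e=\sum_{\lambda\in\Sigma}\e_\lambda$.

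The map $\exp$ identifies the completed polynomial representation of $\hK$ with $\bigoplus_{\lambda\in\Sigma}\cR_\lambda$, on which $\e\hH\e$ also acts faithfully. Let $\iota(k)$ be the operator defined by $k\in\hK$. To write it down, let $y(w,\lambda)$, for $w\in W$ and $\lambda\in\Sigma$, be the unique element of $\tW$ with linear part $w$ which sends $\lambda$ into $\Sigma$. Then
\begin{equation}\label{eq:iota}
\iota(k)\e_\lambda=\sum_{w\in W}\overline{y(w,\lambda)}\,k_w\in\e P_\lambda\otimes_{\cR_\lambda}\cF_\lambda\qquad\text{for }k=\sum_{w\in W}\bar w\,k_w .
\end{equation}
The map $\iota$ is an isomorphism $\hK\cong\e\hH\e$. This is proved in~\cite[\S10]{Liu} in the setting of that paper, and in general in Theorem~\ref{theo:comp}; we do not use it before then. The algebraic KZ functor is
\[
\bfV:\cC\to\cB,\qquad \bfV M=\e M,\quad\text{with $\hK$ acting through $\iota$.}
\]

\subsection{The monodromy functor $\bbV$}\label{subsec:mon}
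The torus $T^\vee=\Spec\C\Lambda$ is covered by $V^*$, with $X^\nu(x)=e^{\langle x,\nu\rangle}$. For $\xi\in V^*$, let $\partial_\xi$ be the derivative in the direction $\xi$. For $\alpha\in R^+$, put
\[
g_\alpha=\frac{h'_\alpha X^{\alpha^\vee}+h_\alpha X^{2\alpha^\vee}}{1-X^{2\alpha^\vee}}=\sum_{j\ge1}h_{\alpha+j}X^{j\alpha^\vee}.
\]
The relations of $\bH$ give $[\xi,f]=\partial_\xi f+\sum_{\alpha\in R^+}\xi(\alpha^\vee)g_\alpha(f-s_\alpha f)s_\alpha$ for $f\in\C\Lambda$. Hence, on the open set $T^\vee_\circ$ where all $X^{2\alpha^\vee}\ne1$, the operators
\begin{equation}\label{eq:nabla}
\nabla_\xi=\xi+\sum_{\alpha\in R^+}\xi(\alpha^\vee)g_\alpha s_\alpha
\end{equation}
define a $W$-equivariant connection on every $\bH$-module. It is flat: in the faithful Dunkl--Cherednik representation on $\C[T^\vee_\circ]$, the $\nabla_\xi$ act as the commuting operators $\partial_\xi+\sum_{\alpha\in R^+}\xi(\alpha^\vee)(g_\alpha+h_\alpha/2)$.

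For $M\in\cC_0$, let $\bbV M$ be the space of flat holomorphic sections of $M$ over the convex domain
\[
D=\{x\in V^*\;;\;\re\langle x,\alpha^\vee\rangle<0\text{ for all }\alpha\in R^+\}.
\]
The functor $\bbV$ is exact, and $\dim\bbV M$ is the generic rank of $M$ over $\C\Lambda$. The monodromy operators are
\[
(\sY^\beta F)(x)=F(x-2\pi i\beta),\qquad(\sT_\alpha F)(x)=s_\alpha\widetilde F(s_\alpha x)\qquad(\beta\in\Lambda^*,\ \alpha\in\Delta_0).
\]
Here $\widetilde F$ is the continuation of $F$ to $s_\alpha D$ across the part of the common wall where $-\pi<\im\langle x,\alpha^\vee\rangle<0$. Letting $Y^\beta$ and $T_\alpha$ act by $\sY^\beta$ and $\sT_\alpha$ makes $\bbV M$ an object of $\cB_0$, see~\cite{VV}. This too will follow from our proof.

\begin{rema}[Conventions]\label{rema:conv}
The connection in~\cite{Liu} is~\eqref{eq:nabla} twisted by a connection of rank one, which only rescales the monodromy operators. We have normalised them so that $\lambda_0$ corresponds to $\exp(\lambda_0)$, as in~\cite{Liu}.

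In~\cite{Liu}, the categories $\cC_0$ and $\cB_0$ are described by dense subalgebras of $\hH$ and $\hK$ acting on the polynomial representations. The isomorphism $i_\gamma$ which defines $\bfV$ comes from identifying the summands of these representations at $\lambda\in\Sigma$ and at $\exp(\lambda)$. With $\exp$ as the local coordinate on $T$, its completion is therefore $\iota$.

One may also induce both polynomial representations from the sign characters, which is the choice matching the order functions of~\cite{Liu}. The substitution $X^\nu w\mapsto\det(w)X^\nu w$, $T_\alpha\mapsto-T_\alpha$, $h\mapsto-h$ exchanges the two choices. It preserves~\eqref{eq:nabla} and changes $\sT_\alpha$ into $-\sT_\alpha$. As $h$ is arbitrary, Theorem~\ref{theo:A} gives $\bfV\cong\bbV$ for either choice.
\end{rema}

\section{The normalised asymptotic solution}\label{sec:Psi}

\subsection{Families of flat sections}\label{subsec:fam}
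Let $\cO(V)$ and $\cM$ be the rings of entire and of meromorphic functions on $V$. Let $\cV$ be the space of flat sections of $\bH\otimes_{\C[V]}\cO(V)$ over $D$. Concretely, it consists of the sums $F=\sum_{w\in W}w\,F_w(x,\lambda)$, with $F_w$ holomorphic on $D\times V$, such that
\begin{equation}\label{eq:KZ}
\partial_\xi F+\Bigl(\xi+\sum_{\alpha\in R^+}\xi(\alpha^\vee)g_\alpha(x)s_\alpha\Bigr)F=0\qquad(\xi\in V^*).
\end{equation}
Here $\xi$ and $s_\alpha$ act by left multiplication on $\uH\otimes_{\C[V]}\cO(V)$. Evaluation at a point of $D$ shows that $\cV$ is a free $\cO(V)$-module of rank $\#W$.

The operators $\sY^\beta$ and $\sT_\alpha$ act on $\cV$ and on $\cV_\cM=\cV\otimes_{\cO(V)}\cM$. The ring $\bH\otimes_{\C[V]}\cM=\cM\rtimes\tW$ acts on $\cV_\cM$ by right multiplication, and this action commutes with the monodromy. To compute $F\bar y$, one expands the product in the basis $\{X^\nu w\}$, with coefficients on the right, and replaces $X^\nu$ by $e^{\langle x,\nu\rangle}$.

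For $\lambda\in\Xi$, put $\cV_\lambda=\cV\otimes_{\cO(V)}\cR_\lambda=\varprojlim_n\bbV(P_\lambda/P_\lambda\fm_\lambda^n)$. For $M\in\cC_0$, an element $m\in M_\lambda$ defines a morphism $P_\lambda\to M$, and hence a map
\[
\cV_\lambda\to\bbV M,\qquad F\mapsto F\cdot m=\sum_{w\in W}w\,F_w(x,-)\,m,
\]
which commutes with the monodromy. Similarly, $b=\sum_y\bar y\,b_y\in\e_\mu P_\lambda$ defines a map $\cV_\mu\to\cV_\lambda$, and $(F\cdot b)\cdot m=F\cdot(bm)$. If $F\in\cV_\cM$ is holomorphic at $\mu$, then
\begin{equation}\label{eq:Fb}
F\cdot b=\sum_y(F\bar y)\,b_y\quad\text{in }\cV_\lambda\otimes_{\cR_\lambda}\cF_\lambda,
\end{equation}
since both sides are computed by the rule $f\bar y=\bar y\,y^{-1}(f)$.

\subsection{The series $\Phi$}
Let $Q^\vee_{\ge0}$ be the monoid generated by the positive coroots.

\begin{lemm}\label{lemm:Phi}
There is an element $\Phi\in\cV_\cM$ of the form
\[
\Phi=\sum_{\kappa\in Q^\vee_{\ge0}}e^{\langle x,\kappa\rangle}\,\Phi_\kappa\,e^{-\langle x,\lambda\rangle},\qquad\Phi_\kappa\in\uH\otimes_{\C[V]}\C(V),\quad\Phi_0=1.
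\]
On $V_-=\{\lambda\;;\;\re\alpha(\lambda)<0\text{ for all }\alpha\in R^+\}$, the $\Phi_\kappa$ are regular and the series converges locally uniformly. The elements $\Phi\bar w$, for $w\in W$, form a basis of $\cV_\cM$, and $\sY^\beta$ acts on $\Phi\bar w$ by the scalar $w^{-1}(Y^\beta)$.
\end{lemm}

\begin{proof}
For a series of this form, \eqref{eq:KZ} reads
\[
\bigl(\xi(\kappa)+\xi-\xi(\lambda)\bigr)\Phi_\kappa=-\sum_{\alpha\in R^+}\sum_{j\ge1}\xi(\alpha^\vee)h_{\alpha+j}\,s_\alpha\Phi_{\kappa-j\alpha^\vee}.
\]
Take $\xi=\rho$ and $\kappa\ne0$. By~\eqref{eq:comm}, the operator on the left has eigenvalues $\rho(\kappa)+\rho(w\lambda-\lambda)$, and $\rho(\kappa)$ is a positive integer. So the recursion has a unique rational solution with $\Phi_0=1$. It is regular on $V_-$, where $\re\rho(w\lambda-\lambda)\ge0$. For any $\xi$, the series $\nabla_\xi\Phi$ is killed by $\nabla_\rho$ and has no term with $\kappa=0$, so it vanishes.

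Put $z_\alpha=e^{\langle x,\alpha^\vee\rangle}$ for $\alpha\in\Delta_0$. The functions $g_\beta$ are holomorphic on the unit polydisc in these variables. Along the lines $t\mapsto tz$, our recursion is that of a differential equation with a simple pole at $t=0$, depending holomorphically on $(z,\lambda)$. Locally in $\lambda$, only finitely many values of $\rho(\kappa)$ give a non-invertible operator. After clearing these denominators, the Frobenius method gives locally uniform convergence on the polydisc.

Finally, $\sY^\beta\Phi=\Phi Y^\beta$. Hence the $\Phi\bar w$ are non-zero joint eigenvectors with the stated eigenvalues, which are distinct.
\end{proof}

\subsection{Invariance under translations}
Put
\[
G_\alpha(z)=\frac{\Gamma\bigl(\frac{1+h'_\alpha-z}{2}\bigr)\Gamma\bigl(\frac{2+h_\alpha-z}{2}\bigr)}{\Gamma\bigl(\frac{1-z}{2}\bigr)\Gamma\bigl(\frac{2-z}{2}\bigr)},\qquad G=\prod_{\alpha\in R^+}G_\alpha(\alpha),\qquad\Psi=\Phi G .
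\]
The function $G$ has neither zeros nor poles on $\Omega$.

\begin{prop}\label{prop:transl}
We have $\Psi t_\nu=\Psi$ for all $\nu\in\Lambda$. Moreover, $\Psi$ is holomorphic on $\Omega$.
\end{prop}

\begin{proof}
Let $\gamma\in\Lambda$ be antidominant. The section $\Phi t_\gamma$ has the same eigenvalues as $\Phi$ for the $\sY^\beta$. By Lemma~\ref{lemm:Phi}, it equals $\Phi f$ for some $f\in\cM$. This $f$ is the coefficient of $e^{-\langle x,\lambda\rangle}$ in
\[
\Phi t_\gamma=\sum_\kappa e^{\langle x,\kappa\rangle}\,\Phi_\kappa t_\gamma\,e^{-\langle x,\lambda+\gamma\rangle}.
\]
By~\eqref{eq:tri} and~\ref{B1}, the element $\Phi_\kappa t_\gamma$ lies in $\bH^{\le|\gamma|}\otimes_{\C[V]}\C(V)$. So it involves only $X^\nu$ with $\rho(\nu)\ge-|\gamma|=\rho(\gamma)$, and $\kappa+\nu=\gamma$ forces $\kappa=0$ and $\nu=\gamma$. By~\eqref{eq:tri} and~\ref{B2}, the component of $t_\gamma$ in $X^\gamma\uH\otimes_{\C[V]}\C(V)$ is $X^\gamma p_{X^\gamma}^{-1}$. Thus $f=p_{X^\gamma}^{-1}$.

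On the other hand, \ref{B2} and the functional equation of $\Gamma$ give
\[
p_{X^\gamma}(\lambda)=\prod_{\alpha\in R^+}\prod_{j=1}^{-\alpha(\gamma)}\frac{j+h_{\alpha+j}-\alpha(\lambda)}{j-\alpha(\lambda)}=\frac{G(\lambda+\gamma)}{G(\lambda)};
\]
here we use that $h_\alpha=h'_\alpha$ whenever $\alpha(\gamma)$ is odd. Therefore $\Psi t_\gamma=\Phi t_\gamma\,G(\lambda+\gamma)=\Psi$. The antidominant elements generate $\Lambda$, whence the first assertion.

Let $\lambda\in\Omega$, and choose $\gamma$ antidominant with $\lambda+\gamma\in V_-$. Then $\Psi$ is holomorphic at $\lambda+\gamma$. By~\eqref{eq:phi} and~\ref{B2}, the coefficients of $t_\gamma$ in the basis $\tW$ are regular at $\lambda$. So $\Psi=\Psi t_\gamma$ is holomorphic at $\lambda$.
\end{proof}

\subsection{Monodromy of $\Psi$}

\begin{prop}\label{prop:mono}
We have $\sY^\beta\Psi=\Psi\,Y^\beta$ and $\sT_\alpha\Psi=\Psi\,T_\alpha$ for $\beta\in\Lambda^*$ and $\alpha\in\Delta_0$.
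\end{prop}

\begin{proof}
The first formula is contained in Lemma~\ref{lemm:Phi}. Fix $\alpha\in\Delta_0$, and drop the index $\alpha$ from $s,h,h',v,q$. We may work at a generic $\lambda$; put $z=\alpha(\lambda)$.

\medskip\noindent\emph{Step 1. Reduction to rank one.}
The operator $\sT_\alpha$ commutes with $\sY^\beta$ whenever $\beta(\alpha^\vee)=0$. Only $1$ and $s$ fix all such $\beta$. By Lemma~\ref{lemm:Phi}, we have
\begin{equation}\label{eq:AB}
\sT_\alpha\Phi=\Phi A+\Phi\bar sB\qquad\text{for some }A,B\in\cM.
\end{equation}
Write $x=x'-u\alpha$ with $\langle x',\alpha^\vee\rangle=0$. Multiply~\eqref{eq:AB} by $e^{\langle x',\lambda\rangle}$, and let $\langle x',\beta^\vee\rangle\to-\infty$ for all $\beta\in R^+\setminus\{\alpha\}$. For these $\beta$ we have $g_\beta\to0$, uniformly for bounded $u$. The function $\Phi e^{\langle x',\lambda\rangle}$ tends to
\[
\Phi^\alpha(u)=\sum_{n\ge0}e^{-2nu}\,\Phi_{n\alpha^\vee}\,e^{zu}.
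\]
By the recursion, $\Phi^\alpha$ takes values in the span of $1$ and $s$. It solves
\begin{equation}\label{eq:rk1}
F'=\bigl(\alpha+(b-h)s\bigr)F,\qquad b(u)=2g_\alpha+h=k\coth u+k'\tanh u,
\end{equation}
where $k=(h+h')/2$ and $k'=(h-h')/2$.

Solutions of a linear differential equation depend continuously on its coefficients and initial values. So the limit commutes with continuation in $u$, and~\eqref{eq:AB} holds for $\Phi^\alpha$ with the same $A$ and $B$. In this limit, $\sT_\alpha$ continues a function through the strip $0<\im u<\pi/2$, replaces $u$ by $-u$ and multiplies by $s$. The solutions $\Phi^\alpha$ and $\Phi^\alpha\bar s$ are independent, and $G/G_\alpha(\alpha)$ is $s$-invariant. It therefore suffices to prove the formula with $\Phi^\alpha G_\alpha(\alpha)$ in place of $\Psi$.

\medskip\noindent\emph{Step 2. A scalar equation.}
Let $\varepsilon(f_1+sf_2)=f_1+f_2$. We have $\alpha s+s\alpha=2h$, and $\alpha^2$ commutes with $s$. So if $F$ solves~\eqref{eq:rk1}, then $f=\varepsilon(F)$ and $\check f=\varepsilon(\alpha F)$ satisfy
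\[
f'=\check f+(b-h)f,\qquad\check f'=z^2f+(b-h)(2hf-\check f).
\]
For $z\ne h$, the pair $(f,\check f)$ determines $F$. Thus $\varepsilon$ identifies the solutions of~\eqref{eq:rk1} with those of
\begin{equation}\label{eq:scalar}
f''=\Bigl(z^2+\frac{k(k-1)}{\sinh^2u}-\frac{k'(k'-1)}{\cosh^2u}\Bigr)f .
\end{equation}
Since $\varepsilon(sF)=\varepsilon(F)$, the operator $\sT_\alpha$ becomes $f(u)\mapsto\widetilde f(-u)$.

Let $f_z$ be the solution $e^{zu}(1+\cdots)$ given by a power series in $e^{-2u}$. From $\bar s=(s\alpha-h)(\alpha+h)^{-1}$ we get $\varepsilon(\bar s)=\varepsilon(s\bar s)=(z-h)/(z+h)$. Hence $\Phi^\alpha G_\alpha(\alpha)$ and $\Phi^\alpha G_\alpha(\alpha)\bar s$ correspond to
\[
\psi_+=G_\alpha(z)f_z,\qquad\psi_-=\frac{z-h}{z+h}\,G_\alpha(-z)f_{-z}.
\]
As $T_\alpha=v-q(\alpha)+\bar s\,q(-\alpha)$, we have to prove that
\begin{equation}\label{eq:goal}
(\sT_\alpha-v)\psi_+=-q(z)\psi_++q(-z)\psi_- .
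\end{equation}

\medskip\noindent\emph{Step 3. Two eigenvectors.}
For generic $z$, both sides of~\eqref{eq:goal} are continuous near any given $(h,h')$. We may thus assume that $(h,h')$ is generic. The function
\[
(\sinh u)^k(\cosh u)^{k'}\,{}_2F_1\bigl(\tfrac{h+z}2,\tfrac{h-z}2;k+\tfrac12;-\sinh^2u\bigr)
\]
solves~\eqref{eq:scalar}. It is $(\sinh u)^k$ times an even holomorphic function on $|\im u|<\pi/2$, so it is an eigenvector of $\sT_\alpha$ with eigenvalue $e^{\pi ik}=v$. By Gauss's connection formula and the duplication formula, it is proportional to $c_1(z)f_z+c_1(-z)f_{-z}$, where
\[
c_1(z)=\frac{\Gamma(\frac z2)\Gamma(\frac{z+1}2)}{\Gamma(\frac{z+h}2)\Gamma(\frac{z+h'+1}2)}=\frac{z+h}{z\,G_\alpha(-z)}.
\]
It is therefore proportional to $E_1=\psi_++\psi_-$.

Equation~\eqref{eq:scalar} is invariant under $k\mapsto1-k$, that is, under $(h,h')\mapsto(1-h',1-h)$. This gives an eigenvector $c_2(z)f_z+c_2(-z)f_{-z}$ with eigenvalue $-v^{-1}$, where
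\[
c_2(z)=\frac{\Gamma(\frac z2)\Gamma(\frac{z+1}2)}{\Gamma(\frac{z+1-h'}2)\Gamma(\frac{z+2-h}2)}.
\]
The reflection formula yields
\[
\frac{c_2(z)/c_1(z)}{c_2(-z)/c_1(-z)}=\frac{\sin\frac{\pi(h-z)}2\cos\frac{\pi(h'-z)}2}{\sin\frac{\pi(h+z)}2\cos\frac{\pi(h'+z)}2}=-\frac{q(z)}{q(-z)}.
\]
So the second eigenvector is proportional to $E_2=q(z)\psi_+-q(-z)\psi_-$.

Finally, $q(z)=(\sin\pi(z-k)-\sin\pi k')/\sin\pi z$, so $q(z)+q(-z)=v+v^{-1}$. Hence $(v+v^{-1})\psi_+=E_2+q(-z)E_1$. Applying $\sT_\alpha-v$ gives $(\sT_\alpha-v)\psi_+=-E_2$, which is~\eqref{eq:goal}.
\end{proof}

\section{Comparison of $\bfV$ and $\bbV$}\label{sec:comp}
By Proposition~\ref{prop:transl}, the section $\Psi$ is holomorphic at every point of $\Sigma$. We obtain a map, natural in $M\in\cC_0$,
\[
\Psi_M:\e M=\bigoplus_{\lambda\in\Sigma}M_\lambda\to\bbV M,\qquad m\mapsto\Psi\cdot m.
\]

\subsection{Comparison of the underlying spaces}

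\begin{prop}\label{prop:bij}
The map $\Psi_M$ is bijective for every $M\in\cC_0$.
\end{prop}

\begin{proof}
Every object of $\cC_0$ has a presentation by modules $\bH\otimes_{\C[V]}N$, with $N$ finite-dimensional and supported in $\Xi$. These are iterated extensions of the modules $\bH\otimes_{\C[V]}\C_\mu$ with $\mu\in\Xi$. Both functors are exact, so we may assume that $M=\bH\otimes_{\C[V]}\C_\mu$.

This module has basis $\tW$. By~\eqref{eq:comm}, the action of $\C[V]$ is triangular, with weight $y\mu$ at $y$. For each $w\in W$, exactly one $y\in\Lambda w$ sends $\mu$ into $\Sigma$. Thus $\dim\e M=\#W=\dim\bbV M$, and it suffices to prove injectivity.

Let $\gamma\in\Lambda$ be antidominant. By~\eqref{eq:phi} and~\ref{B2}, the element $t_\gamma$ gives a bijection $M_\lambda\to M_{\lambda+\gamma}$ for $\lambda\in\Sigma$. By Proposition~\ref{prop:transl}, we have $\Psi\cdot t_\gamma m=\Psi\cdot m$. We may therefore replace $\Sigma$ by $\Sigma+\gamma$, and assume that $\lambda\in V_-$ and $\lambda-w\mu\in V_-$ for all $\lambda\in\Sigma$ and $w\in W$.

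The image of $M_\lambda$ lies in the generalised eigenspace of the $\sY^\beta$ attached to $\exp(\lambda)$, and these points are distinct. Also, $G$ is invertible on $M_\lambda$. It remains to show that $\Phi\cdot m\ne0$ for $0\ne m\in M_\lambda$.

Write $m=\sum_\nu X^\nu m_\nu$ with $m_\nu\in\C W$. Let $n$ be the largest value of $|\nu|$ with $m_\nu\ne0$. Among the basis elements $y$ which occur in $m$ and satisfy $|y(0)|=n$, choose a maximal one, say $y=X^\nu w$. By~\ref{B1}, it is maximal among all those which occur in $m$. Triangularity gives $y\mu=\lambda$. Hence $\nu=\lambda-w\mu$ is antidominant, and $\rho(\nu)=-n$.

Put $m(x)=\exp(\langle x,\lambda\rangle-x)\,m$, where $x\in V^*$ acts as an element of $\C[V]$. This is a polynomial in $x$ with $m(0)=m$, and
\[
e^{\langle x,\lambda\rangle}\,\Phi\cdot m=\sum_\kappa e^{\langle x,\kappa\rangle}\,\Phi_\kappa m(x).
\]
All the vectors $\Phi_\kappa m(x)$ lie in the finite-dimensional space $\uH m\subset\bH^{\le n}\otimes_{\C[V]}\C_\mu$. So they involve only $X^{\nu'}$ with $\rho(\nu')\ge-n$. Replacing $X^{\nu'}$ by $e^{\langle x,\nu'\rangle}$, we obtain a convergent series of exponentials whose coefficients are polynomials in $x$ of bounded degree. Such an expansion is unique. Only $\kappa=0$ contributes to the coefficient of $e^{\langle x,\nu\rangle}$, and this coefficient has constant term $m_\nu\ne0$. Thus $\Phi\cdot m\neq0$.
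\end{proof}

\subsection{Comparison of the actions}

\begin{theo}\label{theo:comp}
The map $\iota$ is an isomorphism $\hK\cong\e\hH\e$, and the maps $\Psi_M$ form an isomorphism $\bfV\cong\bbV$ of functors $\cC_0\to\cB_0$.
\end{theo}

\begin{proof}
Let $\lambda\in\Sigma$. Apply Proposition~\ref{prop:bij} to $P_\lambda/P_\lambda\fm_\lambda^n$ and pass to the limit. We obtain an isomorphism of free $\cR_\lambda$-modules
\begin{equation}\label{eq:PV}
\e P_\lambda\xrightarrow{\ \sim\ }\cV_\lambda,\qquad b\mapsto\Psi\cdot b.
\end{equation}
Let $k$ be one of the generators $Y^\beta$, $T_\alpha$, and let $\mathsf k$ be the corresponding monodromy operator. Proposition~\ref{prop:transl} gives $\Psi\,\overline{y(w,\lambda)}=\Psi\bar w$. By Proposition~\ref{prop:mono}, \eqref{eq:iota} and~\eqref{eq:Fb}, we have
\[
\mathsf k\Psi=\Psi k=\Psi\cdot\iota(k)\e_\lambda\quad\text{in }\cV_\lambda\otimes_{\cR_\lambda}\cF_\lambda .
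\]
The left-hand side lies in $\cV_\lambda$, so $\iota(k)\e_\lambda\in\e P_\lambda$ by~\eqref{eq:PV}. Hence $\iota$ maps $\hK$ into $\e\hH\e$. Moreover, for $m\in M_\lambda$,
\[
\mathsf k(\Psi\cdot m)=(\mathsf k\Psi)\cdot m=\Psi\cdot(\iota(k)m).
\]
Thus $\Psi_M$ intertwines the action through $\iota$ with the monodromy.

It remains to show that $\iota$ is surjective. We compare the family $\{\iota(T_w)\e_\lambda\}_{w\in W}$ with the basis $\{\e\,y(w,\lambda)\}_{w\in W}$ of $\e P_\lambda$. Express both in terms of the elements $\overline{y(w,\lambda)}$. By~\eqref{eq:triK} and~\eqref{eq:tri}, each of the two matrices is triangular for a suitable order. It is enough that their determinants agree up to a unit of $\cR_\lambda$. Writing $\sim$ for this relation, we show that
\begin{equation}\label{eq:units}
p_y\sim\prod_{\alpha\in\Inv(w)}q_\alpha(-\alpha)\qquad\text{for }y=y(w,\lambda).
\end{equation}

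Call $a\in S$ special for $\lambda$ if $a(\lambda)\in\{0,-h_a\}$. For any other $a$, the factor $(a+h_a)/a$ is a unit. Since $\lambda\in\Omega$, a special root $a$ has the same sign as $\partial a$. The same holds for $ya$, which is special for $y\lambda\in\Omega$. So a special root $a$ lies in $\Inv(y)$ if and only if $\partial a\in\Inv(w)$. Finally, comparing zeros and poles gives
\[
\prod_{\substack{a\text{ special}\\\partial a=\alpha}}\frac{a+h_a}{a}\sim\frac{2\sin\frac{\pi(\alpha+h_\alpha)}2\cos\frac{\pi(\alpha+h'_\alpha)}2}{\sin\pi\alpha}=q_\alpha(-\alpha).
\]
This proves~\eqref{eq:units}.
\end{proof}

We extend $\bbV$ to $\cC$ by $\bbV M=\varprojlim_n\bbV(M/\fm_\cZ^nM)$. By Theorem~\ref{theo:comp}, this is again the functor $M\mapsto\e M$.

\part{Higher extensions}\label{partII}

\section{Dimensions of $\hH$-modules}\label{sec:dim}
For $N\in\cC$, put $\wt N=\{\lambda\in\Xi\;;\;\e_\lambda N\ne0\}$. With bars denoting Zariski closure in $V$, we define
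\[
d(N)=\dim\overline{\wt N},\qquad\delta(N)=\dim_\cZ N,\qquad d_\lambda=\dim\overline{\{\mu\in\Xi\;;\;P_\mu\cong P_\lambda\}}.
\]
Here $\dim_\cZ$ is the Krull dimension of the support in $\Spec\cZ$. We use the same notation for right modules. If $\lambda$ is a weight of a left or right module $N$, then $d_\lambda\le d(N)$.

\subsection{Weights and supports}
The next lemma refines the growth estimates of~\cite[\S10]{Liu}.

\begin{lemm}\label{lemm:supp}
For $0\ne N\in\cC_0$, we have $d(N)=\dim\supp_{T^\vee}N$.
\end{lemm}

\begin{proof}
Fix $w\in W$ and prescribe the signs of the roots $wX^\nu a$ for $a\in J$. The elements $\nu\in\Lambda$ which realise these signs are the lattice points of a rational polyhedron. By \S\ref{subsec:block}, the dimension of $N_{w(\lambda_0+\nu)}$ is constant on this set.

Suppose that the set is non-empty, and let $d$ be the dimension of the recession cone of the polyhedron. The set contains a translate of the lattice points of the cone, and it lies in finitely many translates of the span of the cone. So its Zariski closure has dimension $d$, and its number of points in a ball of radius $n$ has order $n^d$. There are finitely many such sets. Hence, for a $W$-invariant norm on $V$, the dimension of $N_{\le n}=\bigoplus_{\|\lambda\|\le n}N_\lambda$ has order $n^{d(N)}$.

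Let $N^0\subset N$ be a finite-dimensional $\uH$-submodule which generates $N$, and let $C$ bound the norms of its weights. By~\ref{B1} and~\eqref{eq:comm}, the subspaces $y\otimes N^0$ with $\|y(0)\|\le n$ span a $\C[V]$-submodule of $\bH\otimes_{\C[V]}N^0$. Its weights have norm at most $n+C$, and those of the quotient have norm greater than $n-C$. Therefore
\[
N_{\le n-C}\subset\sum_{\|\nu\|\le n}X^\nu N^0\subset N_{\le n+C}.
\]
The growth exponent of the middle term is the dimension of the support of the finitely generated $\C\Lambda$-module $N$.
\end{proof}

\begin{lemm}\label{lemm:bern}
Let $N\ne0$ be a finitely generated left or right $\hH$-module. There is $\lambda\in\Xi$ such that $d_\lambda\ge\delta(N)$ and the $\lambda$-weight space of $N$ has dimension $\delta(N)$ over $\cZ$. In particular, $\delta(N)\le d(N)$.
\end{lemm}

\begin{proof}
We treat left modules. Choose $\mu\in\Xi$ and a prime ideal $\fq\subset\cR_\mu$ in the support of $\e_\mu N$ with $\dim\cR_\mu/\fq=\delta(N)$. Let $U\subset V$ be the intersection of the kernels of the roots $\alpha$ such that $\alpha-\alpha(\mu)\in\fq$. It is a rational subspace of dimension at least $\delta(N)$.

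Let $\nu\in\Lambda\cap U$. Every $a\in\Inv(X^\nu)$ satisfies $\partial a(\nu)\ne0$, so $a\pm h_a\notin\fq$. By~\eqref{eq:phi}, the kernel of the $\cZ$-linear map $\varphi_{X^\nu}:\e_\mu N\to\e_{\mu+\nu}N$ is killed by an element outside $\fq$. Hence $\dim_\cZ\e_{\mu+\nu}N=\delta(N)$.

The set $\mu+(\Lambda\cap U)$ is Zariski dense in $\mu+U$. The isomorphism classes of the $P_\lambda$ divide it into finitely many subsets, one of which is still dense. Any $\lambda$ in that subset has the required properties.
\end{proof}

\subsection{Extensions with projective modules}

\begin{lemm}\label{lemm:fl}
The category $\cC$ has finite global dimension. For $N\in\cC_0$ and $\lambda\in\Xi$, we have $\Ext^i_\cC(N,P_\lambda)=0$ unless $2r-d(N)\le i\le2r-d_\lambda$.
\end{lemm}

\begin{proof}
We first claim that $\Ext^i_\cC(N,M)\to\Ext^i_\bH(N,M)$ is bijective for $M\in\cC$, and that $E^i=\Ext^i_\bH(N,\bH)$ belongs to the analogue of $\cC_0$ for right modules. Suppose that $N=\bH\otimes_{\C[V]}N^0$, where $N^0$ is a finite-dimensional $\cR_\mu$-module. By adjunction, both Ext groups equal $\Ext^i_{\cR_\mu}(N^0,\e_\mu M)$, and $E^i=\Ext^i_{\C[V]}(N^0,\C[V])\otimes_{\C[V]}\bH$. So the claim holds in this case. A general $N$ has a resolution by finite sums of such modules, and the claim follows from the associated spectral sequence. Since $\bH$ is noetherian and $\cR_\lambda$ is flat over $\C[V]$, we obtain
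\[
\Ext^i_\cC(N,P_\lambda)=E^i\otimes_{\C[V]}\cR_\lambda=E^i\e_\lambda .
\]

Filter $\bH$ by the degree in $\C[V]$. Then $\gr\bH=\C[T^\vee\times V]\rtimes W$, and the filtration of $N$ concentrated in degree $0$ is good. We use two standard facts on filtered rings~\cite[Appendix D.2]{HTT}. First, the global dimension of $\bH$ is at most that of $\gr\bH$, which is $2r$. Second, for a suitable good filtration, $\gr E^i$ is a subquotient of
\[
\Ext^i_{\gr\bH}(\gr N,\gr\bH)\cong\Ext^i_{\C[T^\vee\times V]}\bigl(\gr N,\C[T^\vee\times V]\bigr).
\]
The variety $T^\vee\times V$ is smooth of dimension $2r$, and $\gr N$ is supported on $\supp_{T^\vee}N\times\{0\}$. So the last module is finite over $\C\Lambda$ and has support of dimension at most $2r-i$. By Lemma~\ref{lemm:supp}, it vanishes for $i<2r-d(N)$. The same lemma, applied to $E^i$, gives $d(E^i)\le2r-i$. If $E^i\e_\lambda\ne0$, then $d_\lambda\le d(E^i)\le 2r-i$.

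Finally, $\Ext^{2r+1}_\cC$ vanishes on pairs of simple objects. As $\cC$ is the module category of an algebra finite over a complete noetherian local ring, its global dimension is at most $2r$.
\end{proof}

\begin{prop}\label{prop:bounds}
Let $N\in\cC$ and $\lambda\in\Xi$. If $E=\Ext^i_\cC(N,P_\lambda)$ is non-zero, then
\[
2r-d(N)-\delta(N)\;\le\; i\;\le\;2r-d_\lambda-\dim_\cZ E .
\]
\end{prop}

\begin{proof}
We argue by induction on $\delta(N)$. The case $\delta(N)=0$ is Lemma~\ref{lemm:fl}. In general, that case and the long exact sequence allow us to divide $N$ by its largest submodule of finite length. We may thus assume that some $z\in\fm_\cZ$ acts injectively on $N$. Then $\delta(N/zN)=\delta(N)-1$ and $d(N/zN)\le d(N)$, and there is an injection
\[
E/zE\hookrightarrow\Ext^{i+1}_\cC(N/zN,P_\lambda).
\]
The $\cZ$-module $E$ is finitely generated. Hence $E/zE$ is non-zero, of dimension at least $\dim_\cZ E-1$. Both inequalities now follow from those for $N/zN$.
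\end{proof}

\section{Higher double centraliser property}\label{sec:ext}
We assume that the kernel of $\bbV$ on $\cC_0$ is non-zero. By Lemma~\ref{lemm:supp}, the integer $c$ of the introduction is $c=r-d$, where
\[
d=\max\{d(L)\;;\;0\ne L\in\cC_0,\ \bbV L=0\}.
\]
An object of $\cC_0$ is killed by $\bbV$ exactly when its support is a proper subset of $T^\vee$; in particular, $d<r$. By Nakayama's lemma, $N\in\cC$ and $N/\fm_\cZ N$ have the same weights. So Theorem~\ref{theo:comp} and Lemma~\ref{lemm:supp} give, for $0\ne N\in\cC$,
\begin{equation}\label{eq:ker}
\e N=0\iff d(N)<r\iff d(N)\le d .
\end{equation}

\subsection{The grade of the kernel}

\begin{prop}\label{prop:grade}
The least integer $i$ such that $\Ext^i_\cC(N,P)\ne0$ for some $N\in\cC$ with $\e N=0$ and some projective $P\in\cC$ is $2c$.
\end{prop}

\begin{proof}
If $N\neq0$ and $\e N=0$, then $\delta(N)\le d(N)\le d$ by Lemma~\ref{lemm:bern} and~\eqref{eq:ker}. Proposition~\ref{prop:bounds} gives the vanishing for $i<2r-2d=2c$. We show that this bound is attained.

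\medskip\noindent\emph{Step 1. There is $N\in\cC$ with $\e N=0$ and $\delta(N)=d$.}
Choose $L\in\cC_0$ with $d(L)=d$. Let $I\subset\bH$ be its annihilator, and put $I_0=I\cap\C[V]$. The weight spaces of $L$ have bounded dimension, so $I_0$ contains a power of the ideal of $\overline{\wt L}$. Hence the zero set of $I_0$ is exactly $\overline{\wt L}$. Choose $\lambda\in\wt L$ on a component of dimension $d$, and put
\[
N=(\bH/I)\otimes_{\C[V]}\cR_\lambda=P_\lambda/IP_\lambda.
\]
This is an object of $\cC$ by \S\ref{subsec:block}. It is killed by $I_0$, so its weights lie in $\overline{\wt L}$. Thus $d(N)\le d$ and $\e N=0$. By flatness, $N$ contains $\cR_\lambda/I_0\cR_\lambda$, which has dimension $d$. Together with Lemma~\ref{lemm:bern}, this gives $\delta(N)=d$.

\medskip\noindent\emph{Step 2. This module has a non-zero extension in degree at most $2c$.}
Consider the finitely generated right modules $E^i=\bigoplus_\mu\Ext^i_\cC(N,P_\mu)$. By Lemma~\ref{lemm:fl}, the module $N$ has a finite projective resolution. If the dual complex is exact after localisation at a prime of $\cZ$, then so is the resolution. Thus the support of $N$ in $\Spec\cZ$ is the union of the supports of the $E^i$, and $\delta(E^i)=d$ for some $i$.

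By Lemma~\ref{lemm:bern}, there is $\mu$ with $d_\mu\ge d$ and $\dim_\cZ\Ext^i_\cC(N,P_\mu)=d$. The upper bound of Proposition~\ref{prop:bounds} gives $i\le2r-2d=2c$.
\end{proof}

\subsection{The exact range}

\begin{theo}\label{theo:ext}
For $M,P\in\cC$ with $P$ projective, the map
\[
\Ext^i_\cC(M,P)\to\Ext^i_\cB(\bbV M,\bbV P)
\]
is bijective for $i\le2c-2$. There are projective objects $P,P'\in\cC$ with $\Ext_\cB^{2c-1}(\bbV P',\bbV P)\ne0$.
\end{theo}

\begin{proof}
Enlarge $\Sigma$ to a finite set $\Sigma'\subset\Xi$ representing all isomorphism classes of the $P_\lambda$. Put $\e'=\sum_{\lambda\in\Sigma'}\e_\lambda$ and $A=\e'\hH\e'$. Then $\cC$ is the category of finitely generated $A$-modules. By Theorem~\ref{theo:comp}, we have $\hK=\e A\e$ and $\bbV M=\e M$.

For $P$ projective, complete the adjunction unit to a distinguished triangle
\begin{equation}\label{eq:triangle}
P\to\RHom_{\hK}(\e A,\e P)\to Q\to P[1].
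\end{equation}
The complex $Q$ is bounded below. Its cohomology modules are finite over $\cZ$ and killed by $\e$. If $\e N=0$, then by adjunction $\RHom_A(N,-)$ kills the middle term, so
\[
\Ext^{i+1}_A(N,P)\cong\Hom(N,Q[i]).
\]
Suppose that $Q\ne0$, and let $m$ be the lowest degree with $H^m(Q)\ne0$. The right-hand side vanishes for $i<m$, and it is non-zero for $i=m$ and $N=H^m(Q)$. By Proposition~\ref{prop:grade}, we have $m\ge2c-1$, with equality for some $P$.

Applying $\RHom_A(M,-)$ to~\eqref{eq:triangle} now gives the first assertion. Since $2c-1\ge1$, we have $H^{2c-1}(Q)=\Ext^{2c-1}_{\hK}(\e A,\e P)$. This gives the second assertion, with $P'=A$.
\end{proof}

\begin{exam}\label{exam:cox}
Let $R$ be irreducible with Coxeter number $n$, let $\Lambda=\Z R^\vee$ and let $h_a=1/n$ for all $a$. Let $\lambda_0$ be the point where every $a\in\Delta$ takes the value $1/n$. Then $J=\pm\Delta$.

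Up to a scalar, the differentials of the simple affine roots satisfy a single linear relation, and its coefficients are positive. So each recession cone in the proof of Lemma~\ref{lemm:supp} has dimension $0$ or $r$, and every object of $\cC_0$ killed by $\bbV$ is finite-dimensional. There is such an object of dimension one, on which $\tW$ acts trivially and $\C[V]$ acts by evaluation at $\lambda_0$. Hence $c=r$.

In this block, $\bbV$ preserves extensions between projective objects in all degrees up to $2r-2$, and fails to do so in degree $2r-1$. For $r=1$, which is the running example of~\cite{Liu}, the double centraliser property does not extend to $\Ext^1$.
\end{exam}

\end{document}
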